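# Realizing systems of sets of lengths without additive closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geroldinger and Zhong proved that every additively closed family of finite sets, subject to an obvious normalization, is the system of sets of lengths of a Dedekind domain. We prove that the system of *every* atomic commutative monoid is the system of an almost Dedekind domain, and we give a necessary and sufficient condition for a family of possibly infinite sets to occur. For Dedekind domains, we extend their theorem to a strictly larger class of families. We also determine exactly which shift-closed families occur when only finitely many ideal classes contain primes. Finally, we show that no Borel condition characterizes the realizable families.

## 1. Introduction

Monoids are commutative but need not be cancellative. A monoid is *reduced* if its only unit is 1. An *atom* is a nonunit that is not a product of two nonunits. For a nonunit $a$, let $\mathsf L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms. For a unit, put $\mathsf L(a)=\{0\}$.

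A monoid $M$ is *atomic* if all these sets are nonempty. Its *system of sets of lengths* is then $\mathcal L(M)=\{\mathsf L(a):a\in M\}$. Passing to the reduced monoid $M/M^\times$ does not change the system.

For a domain $D$, put $D^\bullet=D\setminus\{0\}$ and $\mathcal L(D)=\mathcal L(D^\bullet)$. A domain is *almost Dedekind* if its localizations at nonzero maximal ideals are discrete valuation rings. The Noetherian almost Dedekind domains are the Dedekind domains. We say that a Dedekind domain has *finite type* if only finitely many ideal classes contain prime ideals.

By a *family* we mean a set $\mathcal L$ of nonempty, possibly infinite, subsets of $\mathbb N_0$ such that

**(a)** $\{0\},\{1\}\in\mathcal L$, and all other members lie in $\mathbb N_{\ge2}$.

The system of an atomic monoid that is not a group is a family. Since $\mathsf L(a)+\mathsf L(b)\subset\mathsf L(ab)$, it also satisfies

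**(b′)** for all $L,L'\in\mathcal L$, the sumset $L+L'$ is contained in a member of $\mathcal L$.

Which families occur is Problem B of the survey [7].

### Previous results

To my knowledge, the best general result is the following.

**Theorem (Geroldinger–Zhong [8]).** *Let $\mathcal L$ be a family of finite sets that is additively closed, that is, $L+L'\in\mathcal L$ for all $L,L'\in\mathcal L$. Then $\mathcal L$ is the system of a Krull monoid and of a Dedekind domain. The monoid can be chosen finitely generated, and the domain of finite type, exactly when $\mathcal L$ has finitely many indecomposable members.*

The largest family of finite sets had been realized by Kainrath [10] and by Frisch [1]. Geroldinger and Gotti [2] realized every nonempty subset of $\mathbb N_{\ge2}$, finite or infinite, in a single domain. These two extremal families are also additively closed. Most systems arising in number theory are not [4].

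### New results

Let $M$ be reduced. A *transfer homomorphism* $\tau:D^\bullet\to M$ is a surjective homomorphism with $\tau^{-1}(1)=D^\times$ such that, whenever $\tau(a)=ss'$, one can write $a=bc$ with $\tau(b)=s$ and $\tau(c)=s'$. Then $a$ is an atom exactly when $\tau(a)$ is, and factorizations lift. Hence $\mathsf L(a)=\mathsf L(\tau(a))$.

**Theorem A.** *For every reduced monoid $M\neq\{1\}$ there are an almost Dedekind domain $D$ and a transfer homomorphism $D^\bullet\to M$. If $M$ is atomic, then so is $D$, and $\mathcal L(D)=\mathcal L(M)$.*

A *labelling* of a family $\mathcal L$ is a surjection $f:F\to\mathcal L$, with $F$ a free commutative monoid, such that
$$f(x)=\{0\}\iff x=1,\qquad f(x)+f(y)\subset f(xy).$$
One can always take $F$ free on $\mathcal L\setminus\{\{0\}\}$ with $f(L)=L$, by choosing a preimage of each $L$. So a labelling is a coherent choice of the upper bounds in (b′).

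A labelling is *split* if, for every $x\in F$ and $k\in f(x)$, there are $e_1,\dots,e_k\in F$ with $f(e_i)=\{1\}$ and
$$f(e_1\cdots e_k\,y)\subset f(xy)\quad\text{for all }y\in F.$$

A family is *shift-closed* if $1+L\in\mathcal L$ for all $L\in\mathcal L$. This is the case $L'=\{1\}$ of additive closure. It holds for the system of every atomic cancellative monoid with a prime element.

**Theorem B.** *For a family $\mathcal L$ the following are equivalent.*

1. *$\mathcal L$ is the system of an atomic monoid.*
2. *$\mathcal L$ is the system of an atomic almost Dedekind domain.*
3. *$\mathcal L$ has a split labelling.*

*If $\mathcal L$ is shift-closed, these conditions hold if and only if $\mathcal L$ has a labelling.*

**Corollary 1.1.** *A family $\mathcal L$ is the system of an atomic almost Dedekind domain in each of the following cases.*

1. *There is a commutative associative operation $*$ on $\mathcal L$ with $L+L'\subset L*L'$ for all $L,L'$, and $\mathcal L$ is shift-closed. This includes all additively closed families, with infinite members allowed.*
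2. *$\mathcal L$ consists of finite sets, contains all singletons, and every finite subset of $\mathbb N_{\ge2}$ lies in a member of $\mathcal L$. This includes every family of finite sets that contains all finite intervals of $\mathbb N_{\ge2}$.*

For Dedekind domains we use explicit data. A *weighting* $W$ consists of a nonempty set $X$ and pairs $(b_i,k_i)_{i\in I}$, with $0\ne b_i\in\mathbb N_0^{(X)}$ and $k_i\in\mathbb N_{\ge2}$, such that:

* **(W1)** every basis vector $\epsilon_x$, $x\in X$, is one of the $b_i$;
* **(W2)** for every $x\in X$, the set $I_x=\{i:b_i(x)>0\}$ is finite.

It is *finite* if $I$ is finite. Put
$$f_W(b)=\Big\{\sum_i n_ik_i:\ n\in\mathbb N_0^{(I)},\ \sum_i n_ib_i=b\Big\},\qquad
\mathcal L_W=\{y+f_W(b):y\in\mathbb N_0,\ b\in\mathbb N_0^{(X)}\}.$$

**Theorem C.** *For every weighting $W$, the family $\mathcal L_W$ is the system of a Krull monoid and of a Dedekind domain. For a shift-closed family $\mathcal L$ the following are equivalent.*

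1. *$\mathcal L$ is the system of a Dedekind domain of finite type.*
2. *$\mathcal L$ is the system of a finitely generated Krull monoid.*
3. *$\mathcal L=\{y+L:y\in\mathbb N_0,\ L\in\mathcal L(M)\}$ for some finitely generated cancellative monoid $M$.*
4. *$\mathcal L=\mathcal L_W$ for a finite weighting $W$.*

The realization theorem of [8] is the case in which every $b_i$ is a basis vector. Indeed, given an additively closed family $\mathcal L$ of finite sets, let $X$ consist of its members in $\mathbb N_{\ge2}$, and take the pairs $(\epsilon_L,k)$ with $k\in L\in X$. Then $\mathcal L_W=\mathcal L$. Example 4.2 shows that the extension is strict.

The criterion in Theorem B asks for the existence of a map. Our last result shows that a quantifier of this kind is unavoidable. Let $\mathcal P$ be the countable set of finite nonempty subsets of $\mathbb N_0$. Families of finite sets are points of the Cantor space $2^{\mathcal P}$.

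**Theorem D.** *The families of finite sets that are systems of monoids form an analytic subset of $2^{\mathcal P}$ that is not Borel. In fact, no Borel set contains all the families realized by Dedekind domains and consists only of systems of monoids.*

*Moreover, some ascending union of systems of Dedekind domains is a shift-closed family satisfying (b′) that is not the system of any monoid.*

Conditions such as (a), (b′) and additive closure quantify only over integers and finite sets, so they define Borel sets. Hence no countable list of such conditions characterizes the systems of monoids, of domains, or of Dedekind domains. We do not obtain a criterion for Dedekind domains beyond Theorem C.

**Sources of ideas.** Generic factors were adjoined to Krull monoids in [5] and [8], and Section 4 develops that device. Iterated adjunction of $t$ and $a/t$ to a domain appears in Roitman's work [13]. Limits of discrete valuations are a standard tool for almost Dedekind domains; see Loper [12].

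## 2. Almost Dedekind domains

We prove an ordered version of Theorem A.

**Proposition 2.1.** *Let $S\neq\{1\}$ be a monoid with a preorder $\le$. Suppose that $s\le s'$ implies $rs\le rs'$ for all $r$, and that $ss'\le1$ implies $s=s'=1$. Then there are an almost Dedekind domain $D$ and a surjection $\tau:D^\bullet\to S$ such that:*

* **(P1)** $\tau(a)\tau(b)\le\tau(ab)$;
* **(P2)** $\tau(a)=1$ *if and only if $a$ is a unit;*
* **(P3)** *if $s,s'\ne1$ and $ss'\le\tau(a)$, then $a=bc$ with $\tau(b)=s$ and $\tau(c)=s'$.*

Theorem A is the case in which $\le$ is equality, since lifting $\tau(a)=ss'$ is trivial when $s=1$ or $s'=1$.

The hypothesis implies that $S$ is reduced. Fix $s_0\in S\setminus\{1\}$. Note that (P1) and $\tau(1)=1$ already imply $\tau(a)=1$ for units $a$, because $\tau(a)\tau(a^{-1})\le1$.

### Stages

All valuations take values in $\mathbb Z\cup\{\infty\}$. They need not be surjective, and the trivial valuation is allowed. A *stage* is a triple $(K,\mathcal V,\tau)$ with the following properties.

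* $K$ is a field, and $\mathcal V$ is a set of valuations on $K$ containing the trivial one.
* For every $x\in K^\times$, the set $\{v(x):v\in\mathcal V\}$ is bounded.
* The ring $R=\{x\in K:v(x)\ge0\text{ for all }v\in\mathcal V\}$ has quotient field $K$.
* $\tau:R^\bullet\to S$ is a surjection satisfying (P1) and (P2).

A stage $(K',\mathcal V',\tau')$ with ring $R'$ *extends* this one if $K\subset K'$, the set of restrictions $\{v'|_K:v'\in\mathcal V'\}$ equals $\mathcal V$, and $\tau'$ extends $\tau$. The condition on valuations gives $R'\cap K=R$.

A stage exists. Take the factorial domain $R=\mathbb Q[T_s:s\in S\setminus\{1\}]$, with its prime valuations and the trivial valuation. Let $\tau$ be the homomorphism that sends units to $1$, associates of $T_s$ to $s$, and all other primes to $s_0$.

We use two kinds of valuations on a rational function field $K(t)$. For a monic irreducible $q\in K[t]$, the valuation $\operatorname{ord}_q$ is trivial on $K$. If $v$ is a valuation on $K$, $K[y]=K[t]$ and $\gamma\in\mathbb Z$, then the Gauss valuation
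$$v_{y,\gamma}\Big(\sum_i c_iy^i\Big)=\min_i\big(v(c_i)+i\gamma\big)$$
extends $v$.

**Lemma 2.2.** *Let $(K,\mathcal V,\tau)$ be a stage. Let $a\in R^\bullet$ and $s,s'\neq1$ satisfy $ss'\le\tau(a)$. Then in some extension $a=tu$ with $t,u\in R'$, $\tau'(t)=s$ and $\tau'(u)=s'$.*

*Proof.* Let $K'=K(t)$ and $u=a/t$. Let $\mathcal V'$ consist of $v_{t,0}$ and $v_{t,v(a)}$ for $v\in\mathcal V$, together with $\operatorname{ord}_q$ for $q\ne t$. Their restrictions to $K$ form $\mathcal V$. They are bounded on each nonzero polynomial by the defining formula, and hence on each nonzero rational function.

The conditions $\operatorname{ord}_q\ge0$ cut out $K[t,t^{-1}]$. A Laurent polynomial $\sum c_it^i$ satisfies the remaining conditions exactly when $c_i\in R$ for $i\ge0$ and $c_i\in a^{-i}R$ for $i<0$. Thus
$$R'=\bigoplus_{i\ge0}Rt^i\ \oplus\ \bigoplus_{j>0}Ru^j,$$
and this ring has quotient field $K'$.

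Every nonzero monomial of $R'$ is uniquely of the form $ct^iu^j$ with $c\in R^\bullet$ and $\min(i,j)=0$. Put $\sigma(ct^iu^j)=\tau(c)s^is'^j$ in that case. For arbitrary $i,j\ge0$ and $m=\min(i,j)$, property (P1) and $ss'\le\tau(a)$ give
$$\tau(c)s^is'^j\le\tau(ca^m)s^{i-m}s'^{\,j-m}=\sigma(ct^iu^j).$$
Together with (P1), this shows that $\sigma(\mu)\sigma(\nu)\le\sigma(\mu\nu)$ for all nonzero monomials $\mu,\nu$.

For $0\ne h\in R'$, let $\operatorname{top}(h)$ be its term of highest degree in $t$. Let $w(h)$ be the difference between its highest and lowest degrees. Define
$$\tau'(h)=\sigma(\operatorname{top}(h))\,s_0^{w(h)}.$$
Since $\operatorname{top}$ is multiplicative and $w$ is additive, (P1) holds. The map $\tau'$ extends $\tau$ and takes the required values at $t$ and $u$. If $\tau'(h)=1$, then, as $S$ is reduced, $w(h)=0$ and $h=c\in R^\bullet$ with $\tau(c)=1$. So $h$ is a unit, and (P2) holds. ∎

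**Lemma 2.3.** *Let $(K,\mathcal V,\tau)$ be a stage and $z\in K^\times$. Then in some extension there is $t\in R'$ with $zt\in R'$ and $(1-t)/z\in R'$.*

*Proof.* Let $K'=K(t)$. For $v\in\mathcal V$ put
$$y_v=\begin{cases}zt&\text{if }v(z)\le0,\\ (1-t)/z&\text{if }v(z)>0,\end{cases}\qquad v'=v_{y_v,0}.$$
In the first case $t=y_v/z$, and in the second $t=1-zy_v$. In both cases $v'$ is nonnegative on $t$, $zt$ and $(1-t)/z$.

Let $\mathcal V'$ consist of all $v'$ and all $\operatorname{ord}_q$. Their restrictions to $K$ form $\mathcal V$, and
$$R[t,\,zt,\,(1-t)/z]\subset R'\subset K[t].$$
Let $h=\sum_{i=0}^n c_it^i\in K[t]$ with $c_n\ne0$. As a polynomial in $y_v$, its leading coefficient is $c_nz^{-n}$ in the first case and $c_n(-z)^n$ in the second. Therefore
$$\min_i v(c_i)\le v'(h)\le v(c_n)+n\,|v(z)|.\tag{2.1}$$
This proves the boundedness condition.

Write $z=a/b$ with $a,b\in R^\bullet$ and put $d=ab$, so that $|v(z)|\le v(d)$ for all $v\in\mathcal V$. If $h\in R'$, then (2.1) gives $c_nd^n\in R$. We may thus define
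$$\tau'(h)=\tau(c_nd^n)\,s_0^{\,n}.$$
This extends $\tau$. It satisfies (P1) because $h\mapsto c_nd^n$ is multiplicative and the degree is additive. If $\tau'(h)=1$, then $n=0$ and $h\in R^\times$, so (P2) holds. ∎

### Proof of Proposition 2.1

Consider a well-ordered chain of stages $(K_\alpha,\mathcal V_\alpha,\tau_\alpha)$, each extending its predecessors. Its *limit* consists of the field $\bigcup K_\alpha$, all valuations whose restriction to each $K_\alpha$ lies in $\mathcal V_\alpha$, and the map $\bigcup\tau_\alpha$.

Suppose that the chain is continuous, meaning that its term at each limit ordinal is the limit of the earlier terms. Then every $v\in\mathcal V_\alpha$ extends to a valuation of the limit: choose an extension at each successor step, and take unions at limit steps. It follows that the ring of the limit is $\bigcup R_\alpha$. The remaining axioms are inherited, so the limit is a stage extending every term.

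Given a stage $\Sigma$, well-order all its triples $(a,s,s')$ as in Lemma 2.2 and all its elements $z$ as in Lemma 2.3. Apply the lemmas in turn, taking limits at limit ordinals. This gives an extension $\Sigma^+$ in which all these requirements are met. Let $(K,\mathcal V,\tau)$ be the limit of $\Sigma,\Sigma^+,\Sigma^{++},\dots$, and let $D$ be its ring. Then (P1)–(P3) hold, and $D$ is not a field because $S\neq\{1\}$.

Let $\mathfrak m$ be a maximal ideal of $D$. For $z\in K^\times$, choose $t\in D$ with $zt,(1-t)/z\in D$. If $t\notin\mathfrak m$, then $z\in D_{\mathfrak m}$. Otherwise $1-t\notin\mathfrak m$, and $z^{-1}\in D_{\mathfrak m}$. So $D_{\mathfrak m}$ is a valuation ring. Hence $D$ is a Prüfer domain, and its nonzero finitely generated ideals are invertible.

It remains to show that $D_{\mathfrak m}$ is discrete. Let $0\ne J\subset\mathfrak m$ be a finitely generated ideal. Since $J$ is invertible and proper, there is $x\in J^{-1}\setminus D$. Choose $v\in\mathcal V$ with $v(x)<0$. As $xJ\subset D$, the valuation $v$ is positive on $J$. Thus the sets
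$$\{v\in\mathcal V:v(a)>0\},\qquad 0\ne a\in\mathfrak m,$$
have the finite intersection property. Let $\mathcal U$ be an ultrafilter containing them.

For $x\in K^\times$, the function $v\mapsto v(x)$ takes finitely many values, so it has a constant value $v_\infty(x)$ on a set in $\mathcal U$. Then $v_\infty$ is a $\mathbb Z$-valued valuation, nonnegative on $D$ and positive on $\mathfrak m$. Its center on $D$ is therefore $\mathfrak m$, and its ring is a discrete valuation ring of $K$ dominating $D_{\mathfrak m}$. Valuation rings are maximal under domination, so the two rings coincide. ∎

**Remark 2.4.** Grams' monoid [9] is atomic and fails the ascending chain condition on principal ideals. Strictly ascending chains lift along a transfer homomorphism. So Theorem A yields an atomic almost Dedekind domain that fails this condition.

## 3. The realization criterion

### Proof of Theorem B

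The implication (2)⇒(1) is trivial.

**(1)⇒(3).** Let $\mathcal L=\mathcal L(M)$ with $M$ reduced. Let $F$ be free on the atoms of $M$, let $\pi:F\to M$ be the natural surjection, and put $f=\mathsf L\circ\pi$. This is a labelling. If $k\in f(x)$, there are atoms $e_i$ with $\pi(e_1\cdots e_k)=\pi(x)$. Then $f(e_1\cdots e_ky)=f(xy)$ for all $y$, so $f$ is split.

**(3)⇒(2).** Let $f:F\to\mathcal L$ be split. Define
$$x\le x'\iff f(xy)\subset f(x'y)\text{ for all }y\in F.$$
This preorder is compatible with multiplication. If $xx'\le1$, then $f(xx')=\{0\}$, so $x=x'=1$. Apply Proposition 2.1 with $S=F$, and put $\ell=f\circ\tau$. Then $\ell:D^\bullet\to\mathcal L$ is surjective, it takes the value $\{0\}$ exactly at the units, and
$$\ell(a)+\ell(b)\subset f(\tau(a)\tau(b))\subset\ell(ab).\tag{3.1}$$
We show that $\ell(a)=\mathsf L(a)$ for every nonunit $a$.

If $\ell(a)=\{1\}$, then $a$ is an atom. Indeed, by (3.1), the value of $\ell$ at a product of two nonunits contains an integer at least $2$.

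Let $k\in\ell(a)$. If $k=1$, then $\ell(a)=\{1\}$ by (a), so $k\in\mathsf L(a)$. If $k\ge2$, splitness gives $e_1\cdots e_k\le\tau(a)$ with $f(e_i)=\{1\}$. Repeated use of (P3) gives $a=a_1\cdots a_k$ with $\tau(a_i)=e_i$. The $a_i$ are atoms, so $k\in\mathsf L(a)$. Thus $\ell(a)\subset\mathsf L(a)$, and $D$ is atomic.

In particular, $\ell(u)=\{1\}$ for every atom $u$. Now (3.1) gives $\mathsf L(a)\subset\ell(a)$.

**The shift-closed case.** Let $f:F\to\mathcal L$ be any labelling of a shift-closed family. Adjoin a free generator $e$, and put $f(xe^n)=n+f(x)$ for $x\in F$. This is again a labelling. For $x,y$ in the enlarged monoid and $k\in f(x)$,
$$f(e^ky)=k+f(y)\subset f(x)+f(y)\subset f(xy).$$
So it is split. ∎

### Proof of Corollary 1.1

(1) On the free commutative monoid with basis $\mathcal L\setminus\{\{0\}\}$, put $f(1)=\{0\}$ and $f(L_1\cdots L_n)=L_1*\dots*L_n$. This is a labelling.

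(2) Let $F$ be free on a letter $e$ and letters $x_L$, one for each member $L\subset\mathbb N_{\ge2}$ of $\mathcal L$. Put $f(e^n)=\{n\}$ and $f(x_L)=L$. The *rank* of a word is the pair (number of letters other than $e$, number of letters $e$), counted with multiplicity. Order ranks lexicographically.

Define $f(w)$ for the remaining words by recursion on rank. For each decomposition $w=xy$ with $x,y\ne1$, consider

* the set $f(x)+f(y)$;
* if $x$ is not a power of $e$, the sets $f(e^ky)$ for $k\in f(x)$.

All words used here have smaller rank than $w$. Inductively, $f$ takes values inside $\mathbb N_{\ge2}$ except at $1$ and $e$. So the union of the listed sets is a finite nonempty subset of $\mathbb N_{\ge2}$. Let $f(w)$ be a member of $\mathcal L$ containing it. By (a), $f(w)\subset\mathbb N_{\ge2}$.

The resulting map is a labelling. For $k\in f(x)$, the inclusion $f(e^ky)\subset f(xy)$ is trivial if $y=1$ or if $x$ is a power of $e$. It holds by construction otherwise. So the labelling is split. ∎

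## 4. Dedekind domains

A cancellative monoid $H$ is *Krull* if it has a homomorphism $\varphi$ to a free commutative monoid such that $\varphi(a)\mid\varphi(b)$ implies $a\mid b$.

We use the following standard consequence of Claborn's realization theorem and the transfer to zero-sum sequences. See [3, Theorems 2.7.14, 3.4.2, 3.4.10 and 3.7.8], or the proof of [8, Corollary 1.2].

**Fact.** *The system of a Krull monoid $H$ is the system of a Dedekind domain, which can be taken of finite type if $H$ is finitely generated. Conversely, the system of a Dedekind domain of finite type is that of a finitely generated Krull monoid.*

**Proposition 4.1.** *For every weighting $W$ there is a reduced Krull monoid $H$ with $\mathcal L(H)=\mathcal L_W$. It is finitely generated if $W$ is finite.*

*Proof.* We write $H$ additively. Let $\mathbf 1_i=(1,\dots,1)\in\mathbb Z^{k_i}$, and put
$$G=\Big(\mathbb Z^{(X)}\oplus\bigoplus_{i\in I}\mathbb Z^{k_i}\Big)\Big/\big\langle(b_i,-\mathbf 1_i):i\in I\big\rangle.$$
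Every element of $G$ has a unique representative $(b,c)$, with $c=(c_i)_{i\in I}$, in which the least coordinate of each $c_i$ is $0$. Call it the *normal form*, and let $|c|$ be the sum of all coordinates of $c$. Let $H\subset G$ be the monoid generated by the classes $u_{ij}$ of the standard basis vectors of $\bigoplus_i\mathbb Z^{k_i}$.

Let $g\in G$ have normal form $(b,c)$. An expression of $g$ as a sum of the $u_{ij}$ is a vector $c'\ge0$ such that $(0,c')$ represents $g$. These vectors are exactly those given by
$$c_i'=c_i+n_i\mathbf 1_i,\qquad n\in\mathbb N_0^{(I)},\qquad\sum_i n_ib_i=b.\tag{4.1}$$
Here $n_i\ge0$ is forced because $c_i$ has a zero coordinate. The expression (4.1) has $|c|+\sum n_ik_i$ terms. By (W1), we have $g\in H$ if and only if $b\ge0$.

Since all $b_i$ are nonzero, an element with $b=0$ has only one expression. This applies to $0$, and also to each $u_{ij}$ because $k_i\ge2$. So $H$ is reduced and its atoms are exactly the $u_{ij}$. By (4.1),
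$$\mathsf L(g)=|c|+f_W(b)\qquad(g\in H).$$
The values $|c|\in\mathbb N_0$ and $b\in\mathbb N_0^{(X)}$ can be prescribed independently. Hence $\mathcal L(H)=\mathcal L_W$.

To see that $H$ is Krull, let $P$ be the set of pairs $(x,j)$ with $x\in X$ and $j=(j_i)\in\prod_{i\in I_x}\{1,\dots,k_i\}$. Put
$$\varphi_{x,j}(b,c)=b(x)+\sum_{i\in I_x}b_i(x)\,c_i(j_i).$$
These linear forms vanish on the defining relations of $G$. A given $(b,c)$ gives nonzero values for only finitely many $x$, and by (W2) each $x$ has only finitely many $j$. So we obtain a homomorphism $\varphi:G\to\mathbb Z^{(P)}$.

For a normal form, $\min_j\varphi_{x,j}(b,c)=b(x)$. Therefore $H=\varphi^{-1}(\mathbb N_0^{(P)})$, which proves that $H$ is Krull. ∎

### Proof of Theorem C

Proposition 4.1 and the Fact give the first assertion and the implications (4)⇒(2)⇔(1). The implication (2)⇒(3) holds because $\mathcal L$ is shift-closed.

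**(3)⇒(4).** We may assume that $M$ is reduced. If $M$ is trivial, replace it by $(\mathbb N_0,+)$, which gives the same family. So $M$, written multiplicatively, is atomic with a finite nonempty set $A$ of atoms.

The set $B=M\setminus A$ consists of $1$ and all products of at least two atoms. It is a submonoid, generated by the finite set $X$ of products of two or three atoms. Let $\psi:\mathbb N_0^X\to B$ and $\pi:\mathbb N_0^A\to M$ be the natural surjections. Consider the monoid
$$Q=\{(b,z)\in\mathbb N_0^X\times\mathbb N_0^A:\psi(b)=\pi(z)\}.$$
If two elements of $Q$ are comparable coordinatewise, their nonnegative difference lies in $Q$, because $M$ is cancellative. So $Q$ is generated by its minimal nonzero elements $(b_i,z_i)$, $i\in I$. By Dickson's lemma, $I$ is finite. Let $k_i=|z_i|$ be the coordinate sum of $z_i$.

Since $M$ is reduced, a pair $(b,z)\in Q$ has $b=0$ exactly when $z=0$. Hence $b_i\ne0$ and $z_i\neq0$. As $\pi(z_i)\in B$ is not an atom, $k_i\ge2$.

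For $x\in X$, some pair $(\epsilon_x,z)$ lies in $Q$. Since all $b_i$ are nonzero, this pair must itself be one of the generators. Thus the pairs $(b_i,k_i)$ form a finite weighting $W$. Because the $(b_i,z_i)$ generate $Q$,
$$f_W(b)=\{|z|:(b,z)\in Q\}=\mathsf L_M(\psi(b)).$$
The only member of $\mathcal L(M)$ not obtained in this way is $\{1\}=1+f_W(0)$. So $\mathcal L_W=\mathcal L$. ∎

**Example 4.2.** *Let $\mathcal E$ be any finite collection of finite nonempty subsets of $\mathbb N_{\ge2}$. There is a Dedekind domain whose sets of lengths are exactly $\{0\}$, $\{1\}$, the finite intervals of $\mathbb N_{\ge2}$, and the sets $y+E$ with $y\in\mathbb N_0$ and $E\in\mathcal E$.*

Choose $N\ge2$ with $E\subset[2,N]$ for all $E\in\mathcal E$. Let $X=\mathcal E\cup\{[2,n]:n\ge2\}$, and let $X_0$ be the finite set of its members contained in $[2,N]$. Let $W$ consist of the pairs
$$(\epsilon_L,k)\quad(k\in L\in X),\qquad(\epsilon_L+\epsilon_{L'},k)\quad(L,L'\in X_0,\ 2\le k\le2N).$$
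Then $f_W(\epsilon_L)=L$. So it suffices to show that $f_W(b)$ is an interval whenever $|b|\ge2$.

First let $b$ be supported on $X_0$. If $|b|=2m$, then $f_W(b)=[2m,2mN]$. If $|b|=2m+1\ge3$, then $f_W(b)$ is a union of intervals $k+[2m,2mN]$ with $k\in[2,N]$. These all contain $2m+N$, so their union is an interval.

Each further basis vector outside $X_0$ adds a summand $[2,n]$ with $n>N$. The sum of such a set and an interval, or a member of $X_0$, is an interval. This proves the claim.

For $\mathcal E=\{\{2,4\}\}$ the family does not contain $\{4,6,8\}$, so it is not additively closed.

**Remark 4.3.** The word "almost" cannot be dropped from Theorems A and B, and the shifts in Theorem C(3) are needed to reach all finitely generated cancellative $M$. This follows from the known differences between numerical and Krull monoids [6]. Here is a direct argument.

In a Dedekind domain that is not a field, choose a nonzero nonunit $u$ whose set of prime ideal divisors is minimal. Among elements with that support, take $u$ with the least sum of exponents. If a nonunit $b$ divides a power of $u$, its exponent vector is proportional to that of $u$. Otherwise a suitable $u^m/b^n$ would be a nonunit of smaller support. Division with remainder then shows that $b$ is associated to a power of $u$. So $\mathsf L(u^4)=\{4\}$.

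In the additive monoid generated by $2$ and $3$, however, $\mathsf L(n)=[\lceil n/3\rceil,\lfloor n/2\rfloor]$, which is never $\{4\}$.

## 5. Proof of Theorem D

**The set is analytic.** Suppose that a countable family has a split labelling. Choose countably many generators on whose words the labelling is already surjective. Then repeatedly add the generators occurring in the witnesses $e_i$. After countably many rounds, we obtain a split labelling on an at most countably generated free monoid.

For a fixed such monoid $F$, the condition "$f\in\mathcal P^F$ is a split labelling of the family $\mathcal L$" is Borel in $(\mathcal L,f)$. By Theorem B, the realizable families of finite sets form an analytic set.

**Families from trees.** A *tree* is a set of finite sequences of natural numbers that is closed under initial segments. The set of trees having an infinite branch is not Borel [11, Theorem 27.1]. We construct a Borel map $T\mapsto\mathcal L_T$ with two properties:

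* **(I)** if $T$ has an infinite branch, then $\mathcal L_T$ is the system of a Dedekind domain;
* **(II)** if $\mathcal L_T$ is the system of a monoid, then $T$ has an infinite branch.

The preimage of a Borel set of the kind excluded by the theorem would then be exactly the set of trees with an infinite branch. This is impossible.

Choose pairwise distinct powers of ten, all at least $10$: one number $p_i$ for each $i\ge1$, and one number $q_s$ for each nonempty finite sequence $s$. Put $A_i=\{2,p_i\}$.

For a sequence $s$ of length $n\le\infty$, let $X_s=\{1,\dots,n+1\}$, read as $\mathbb N$ if $n=\infty$. Write $s|i$ for its initial segment of length $i$. Let $W_s$ be the weighting on $X_s$ with pairs
$$(\epsilon_i,2),\ (\epsilon_i,p_i)\quad(i\in X_s),\qquad(\epsilon_i+\epsilon_{i+1},\,q_{s|i})\quad(i,i+1\in X_s).$$
Write $f_s=f_{W_s}$. Note that $\min f_s(b)=2|b|$.

Call $b\in\mathbb N_0^{(\mathbb N)}$ *sparse* if its support contains no two consecutive integers. For sparse $b$, let $g(b)$ be the sumset of $b(i)$ copies of each $A_i$. Then $f_s(b)=g(b)$ whenever the sparse vector $b$ is supported on $X_s$.

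Let $\mathcal S_T$ be the set of all finite sums, including the empty sum $\{0\}$, of the set $\{1\}$ and the sets $f_s(b)$ with $s\in T$ and $b$ not sparse. This is an additively closed family of finite sets. Define
$$\mathcal L_T=\{C+g(b):C\in\mathcal S_T,\ b\text{ sparse}\}.$$
This family is shift-closed. Membership of a given set in $\mathcal L_T$ is witnessed by finitely many nodes of $T$, so it is an open condition on $T$. Hence $T\mapsto\mathcal L_T$ is Borel.

**Proof of (I).** Let $\beta$ be a node or an infinite branch of $T$. As explained after Theorem C, $\mathcal S_T=\mathcal L_{W'}$ for some weighting $W'$. Apply Theorem C to the disjoint union of $W'$ and $W_\beta$. It shows that
$$\mathcal L_{T,\beta}=\{C+f_\beta(b):C\in\mathcal S_T,\ b\in\mathbb N_0^{(X_\beta)}\}$$
is the system of a Dedekind domain. If $b$ is not sparse, then $f_\beta(b)=f_s(b)\in\mathcal S_T$ for a suitable finite initial segment $s$ of $\beta$. Therefore
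$$\mathcal L_{T,\beta}=\{C+g(b):C\in\mathcal S_T,\ b\text{ sparse and supported on }X_\beta\}.\tag{5.1}$$
For an infinite branch $\beta$, this is $\mathcal L_T$.

**Proof of (II).** Every $L\in\mathcal L_T$ can be written as
$$L=y+g(b_0)+f_{s_1}(b_1)+\dots+f_{s_r}(b_r),$$
where $y\in\mathbb N_0$, $b_0$ is sparse, and for $j\geq1$ we have $s_j\in T$ and $b_j$ not sparse. In particular, $|b_j|\ge2$ for $j\ge1$, and $\min L=y+2\sum_{j\ge0}|b_j|$.

Suppose that $\min L\le6$. Then $r\le1$; put $b_1=0$ if $r=0$. Each element of $L$ is the sum of an integer in $[0,6]$ and at most three of the chosen powers of ten. No carries occur, so these powers can be read from its decimal expansion. Consequently:

* if $p_i$ occurs in an element of $L$, then $i\in\operatorname{supp}(b_0+b_1)$;
* if $q_t$ occurs in an element of $L$, then $r=1$ and $t$ is an initial segment of $s_1$.

Now let $\mathcal L_T=\mathcal L(M)$. Choose $a_i\in M$ with $\mathsf L(a_i)=A_i$ for each $i\ge1$.

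The set $L=\mathsf L(a_ia_{i+1})$ contains $4$ and $p_i+p_{i+1}$. By the first observation and the formula for $\min L$, we get $y=0$ and $b_0+b_1=\epsilon_i+\epsilon_{i+1}$. This vector is not sparse, so $r=1$, $b_0=0$ and $L=f_{s_1}(\epsilon_i+\epsilon_{i+1})$. Hence there is a node $t_i\in T$ of length $i$ with
$$q_{t_i}\in\mathsf L(a_ia_{i+1}).$$

The set $\mathsf L(a_ia_{i+1}a_{i+2})$ therefore contains $6$, $q_{t_i}+2$ and $2+q_{t_{i+1}}$. By the second observation, $t_i$ and $t_{i+1}$ are initial segments of the same sequence. So $t_{i+1}$ extends $t_i$ for every $i$, and $T$ has an infinite branch.

**The last assertion.** Let $T$ be the tree of strictly decreasing sequences. It has nodes of every length, so by (5.1) the family $\mathcal L_T$ is an ascending union of systems of Dedekind domains. In particular, it satisfies (b′). Since $T$ has no infinite branch, (II) shows that $\mathcal L_T$ is not the system of any monoid. ∎

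## References

1. S. Frisch, *A construction of integer-valued polynomials with prescribed sets of lengths of factorizations*, Monatsh. Math. 171 (2013).
2. A. Geroldinger and F. Gotti, *On monoid algebras having every nonempty subset of $\mathbb N_{\ge2}$ as a length set*, arXiv:2404.11494.
3. A. Geroldinger and F. Halter-Koch, *Non-Unique Factorizations*, Chapman & Hall/CRC, 2006.
4. A. Geroldinger and W. A. Schmid, *The system of sets of lengths in Krull monoids under set addition*, Rev. Mat. Iberoam. 32 (2016).
5. A. Geroldinger and W. A. Schmid, *A realization theorem for sets of distances*, arXiv:1608.06407.
6. A. Geroldinger, W. A. Schmid and Q. Zhong, *Systems of sets of lengths: transfer Krull monoids versus weakly Krull monoids*, arXiv:1606.05063.
7. A. Geroldinger and Q. Zhong, *Factorization theory in commutative monoids*, Semigroup Forum 100 (2020).
8. A. Geroldinger and Q. Zhong, *A realization result for systems of sets of lengths*, arXiv:2008.08820.
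9. A. Grams, *Atomic rings and the ascending chain condition for principal ideals*, Proc. Cambridge Philos. Soc. 75 (1974).
10. F. Kainrath, *Factorization in Krull monoids with infinite class group*, Colloq. Math. 80 (1999).
11. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
12. K. A. Loper, *Sequence domains and integer-valued polynomials*, J. Pure Appl. Algebra 119 (1997).
13. M. Roitman, *Polynomial extensions of atomic domains*, J. Pure Appl. Algebra 87 (1993).
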